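\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\B}{\mathbf B}
\newcommand{\q}{\mathfrak q}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\eo}{\tilde e_{\overline 1}}
\newcommand{\fo}{\tilde f_{\overline 1}}
\newcommand{\eb}[1]{\tilde e_{\overline{#1}}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\hw}{\operatorname{hw}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\la}{\lambda}

\title{Local Axioms for Queer Crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
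We prove that the crystals of the polynomial representations of
$U_q(\q(n))$ are characterized by finitely many local axioms, whose
radius does not depend on $n$. This solves the queer analogue of
Stembridge's problem, posed by Assaf and O\u{g}uz. The main step is a
reduction to $\q(4)$, and we show that no reduction to $\q(3)$ is
possible.
\end{abstract}

\section{Introduction}

A crystal basis replaces a representation by a coloured directed
graph, and one would like to recognize the graphs that arise in this
way. For Lie algebras this problem is well understood. Kang,
Kashiwara, Misra, Miwa, Nakashima and Nakayashiki showed that it is
enough to examine two colours at a time \cite{KMN}. Stembridge then
gave finitely many local axioms in the simply-laced case \cite{Ste}.
With them one can prove that a generating function is Schur positive
by inspecting small pieces of a graph.

For the queer Lie superalgebra $\q(n)$, crystal bases were
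constructed by Grantcharov, Jung, Kang, Kashiwara and Kim
\cite{G1,G2}. Their crystal $B(\la)$ is a $\gl(n)$-crystal with one
further colour $\overline 1$, and its character is the Schur
$P$-polynomial $P_\la$. We call a disjoint union of such crystals
\emph{normal}. A new difficulty is that the arrows entering a vertex
do not tell us whether it is the highest weight vector. To find that
vector, the authors of \cite{G1,G2} conjugate the odd Kashiwara
operator $\eo$ by the Weyl group. The resulting operators $\eb{i}$
follow arbitrarily long paths in the graph.

Assaf and O\u{g}uz asked for a local characterization of normal
crystals \cite{AO}. They found local relations between the colours
$\overline1,1,2$, and conjectured that these suffice, together with
Stembridge's axioms and the commutation of $\overline 1$ with the
other colours. Gillespie, Hawkes, Poh and Schilling disproved this
conjecture \cite{GHPS}. They also gave a characterization that uses
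further axioms and a graph $G$, which records how the
$\gl(n)$-components are joined. That characterization is global,
since the whole of $G$ has to be compared with the graph obtained from
$B(\la)$. To our knowledge, it has remained open whether a local
characterization exists.

In this paper we show that one does. We first prove a queer analogue
of the theorem of \cite{KMN}: if $\overline1$ commutes with the colours
$3,\dots,n-1$, then a crystal is normal as soon as its restriction to
$\q(4)$ is normal (Theorem~\ref{th:rank}). This fails with $\q(3)$ in
place of $\q(4)$ (Proposition~\ref{pr:three}), so no additional axioms
in the colours $\overline1,1,2$ can repair the conjecture of
\cite{AO}. We then characterize normal crystals, for all $n$, by four
axioms that can be tested in balls of a fixed radius
(Theorem~\ref{th:main}). Three of them are short identities. The
fourth says that a certain bounded subgraph belongs to an explicit
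finite list. We have not reduced this list to a few identities, and
our constants are far from optimal.

The key tool is the conjugation of $\eo$ introduced in \cite{G1}. It
yields an odd operator for every root. Any two of these operators
involve at most four letters, so one element of the Weyl group moves
both into $\q(4)$. The even operators cannot be moved in the same way,
because a conjugate of $\te_1$ is in general different from $\te_i$.
We therefore build an isomorphism one whole $\gl(n)$-component at a
time. In the last section we push odd arrows towards the lowest weight
elements, an idea taken from \cite{GHPS}. Axioms given by a finite
list of model graphs are familiar from the theory of dual equivalence
\cite{Rob,BHRY}.

\section{Abstract $\q(n)$-crystals}

Let $n\ge2$, let $P=\Z\epsilon_1\oplus\dots\oplus\Z\epsilon_n$, and
put $\alpha_i=\epsilon_i-\epsilon_{i+1}$. For $\mu\in P$ set
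$$\langle h_i,\mu\rangle=\mu_i-\mu_{i+1},\qquad
\hgt(\mu)=\sum_i(n-i)\mu_i,$$
so that $\hgt(\alpha_i)=1$. The symmetric group acts by
$w\epsilon_i=\epsilon_{w(i)}$. A \emph{strict partition} is a weakly
decreasing element of $\Z_{\ge0}^n$ with no repeated nonzero entry.

By a \emph{$\gl(n)$-crystal} we mean the crystal basis of a
finite-dimensional integrable $U_q(\gl(n))$-module. By \cite{Ste},
being a $\gl(n)$-crystal is itself a local property of a finite graph.
Such a crystal carries an action $w\mapsto S_w$ of the symmetric group
with $\wt(S_wb)=w\wt(b)$ \cite{Kas}. The simple reflection $s_i$ acts
on $b$ by $\tf_i^{\,r}$ if $r=\langle h_i,\wt b\rangle\ge0$, and by
$\te_i^{\,-r}$ otherwise. All operators and maps send $0$ to $0$. For
standard facts on $\gl(n)$-crystals and tableaux we refer to
\cite{BS}.

\begin{definition}[\cite{G1}]
An \emph{abstract $\q(n)$-crystal} is a $\gl(n)$-crystal $B$ with
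weights in $\Z_{\ge0}^n$, together with maps
$\eo,\fo\colon B\to B\sqcup\{0\}$ such that, for $b,b'\in B$,
\begin{enumerate}[{\rm(a)}]
\item $\fo b=b'$ if and only if $\eo b'=b$,
\item in that case $\wt(b')=\wt(b)-\alpha_1$.
\end{enumerate}
\end{definition}

For $2\le k\le n$, the \emph{restriction} of $B$ to $\q(k)$ retains the
colours $\overline1,1,\dots,k-1$ and the first $k$ coordinates of the
weight. Its connected components are the \emph{$\q(k)$-components} of
$B$. Omitting the colour $\overline 1$ gives the
\emph{$\gl(k)$-components}. An element is \emph{$\gl(k)$-highest} if
$\te_1,\dots,\te_{k-1}$ annihilate it. We write $\hw_k(b)\in P$ for the
weight of the $\gl(k)$-highest element in the $\gl(k)$-component of $b$.

\begin{example}\label{ex:words}
Let $\B^{\otimes N}$ be the set of words of length $N$ in
$1,\dots,n$. The tensor product rule of \cite{G1} takes the following
form. Regard each $i$ as an opening bracket and each $i+1$ as a closing
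bracket. Then $\tf_i$ changes the leftmost unpaired $i$ into $i+1$, and
$\te_i$ changes the rightmost unpaired $i+1$ into $i$. The odd
operators act on the last letter that belongs to $\{1,2\}$. If it is
$1$, then $\fo$ changes it into $2$. If it is $2$, then $\eo$ changes
it into $1$. In all other cases the result is $0$.
\end{example}

An abstract $\q(n)$-crystal is \emph{normal} if each of its components
is isomorphic to a component of some $\B^{\otimes N}$. By deleting the
letters larger than $k$, we see that restrictions of normal crystals
are normal. Normal crystals also satisfy the following condition.
\begin{enumerate}
\item[(Q1)] The maps $\eo$ and $\fo$ commute with $\te_i$ and $\tf_i$
for $3\le i\le n-1$.
\end{enumerate}

Suppose that $B$ satisfies (Q1). For distinct letters $a,c$, choose $w$
with $w(a)=1$ and $w(c)=2$, and put
$$E_{ac}=S_w^{-1}\,\eo\,S_w,\qquad \eb{i}=E_{i,i+1}.$$
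Two choices of $w$ differ by an element of
$\langle s_3,\dots,s_{n-1}\rangle$, whose action commutes with $\eo$ by
(Q1). Hence $E_{ac}$ is well defined. It adds $\epsilon_a-\epsilon_c$
to the weight, it is injective where it is nonzero, and
\begin{equation}\label{eq:conj}
S_uE_{ac}S_u^{-1}=E_{u(a)u(c)}\qquad\text{for every permutation }u.
\end{equation}
The operators $\eb{i}$ are those of \cite{G1}. An element annihilated
by $\te_i$ and $\eb{i}$ for all $i<n$ is a \emph{highest weight vector}.

\begin{theorem}[\cite{G1,G2,G3}]\label{th:known}
The connected normal $\q(n)$-crystals are, up to isomorphism, the
crystals $B(\la)$ indexed by the strict partitions $\la\in P$. The
crystal $B(\la)$ has exactly one highest weight vector, of weight
$\la$, and its character is $P_\la(x_1,\dots,x_n)$.
\end{theorem}

\begin{lemma}\label{le:mono}
Let $B$ be normal, let $2\le k\le n$, and suppose that $\eo b\ne0$.
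Then $\hw_k(\eo b)-\hw_k(b)\in\sum_{i<k}\Z_{\ge0}\,\alpha_i$.
\end{lemma}

\begin{proof}
We may assume that $b$ is a word and that $k=n$. By Greene's theorem
\cite{Gre}, the sum of the first $r$ coordinates of $\hw_n(b)$ is the
largest total length of $r$ disjoint weakly decreasing subwords of $b$.
The letter changed by $\eo$ is a $2$, and all later letters exceed $2$.
It is therefore the last letter of any weakly decreasing subword that
contains it. Such a subword remains weakly decreasing when this letter
becomes $1$.
\end{proof}

\section{Reduction to rank four}

We begin with a consequence of the uniqueness of the highest weight
vector.

\begin{lemma}\label{le:ext}
Let $B$ and $B'$ be abstract $\q(n)$-crystals whose restrictions to
$\q(k)$ are normal. Let $Y$ be a nonempty subset of a $\q(k)$-component
$K'$ of $B'$, and let $\chi\colon Y\to B$ preserve weights. Suppose that
$$Xy\in Y\sqcup\{0\}\quad\text{and}\quad\chi(Xy)=X\chi(y)$$
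in the following two cases:
\begin{enumerate}[{\rm(i)}]
\item $y\in Y$ and $X=\te_i$ with $i<k$,
\item $y\in Y$ is $\gl(k)$-highest and $X=\eb{i}$ with $i<k$.
\end{enumerate}
Then $\chi$ extends to a weight-preserving isomorphism of
$\q(k)$-crystals from $K'$ onto a $\q(k)$-component of $B$.
\end{lemma}

\begin{proof}
Take $y_0\in Y$ with $\hgt(\wt y_0)$ maximal. By (i) and (ii), both
$y_0$ and $\chi(y_0)$ are highest weight vectors for $\q(k)$. By
Theorem~\ref{th:known} there is an isomorphism $\psi$ from $K'$ onto
the $\q(k)$-component of $\chi(y_0)$, with $\psi(y_0)=\chi(y_0)$. It
also preserves the last $n-k$ coordinates of the weight, which are
constant on each component.

We show that $\psi=\chi$ on $Y$ by descending induction on the height
of the weight. If $y\ne y_0$, then $Xy\neq0$ for some $X$ as in (i) or
(ii). Thus $X\chi(y)=\chi(Xy)=\psi(Xy)=X\psi(y)\ne0$, which gives
$\chi(y)=\psi(y)$.
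\end{proof}

\begin{theorem}\label{th:rank}
Let $n\ge4$. An abstract $\q(n)$-crystal $B$ is normal if and only if
it satisfies {\rm(Q1)} and its restriction to $\q(4)$ is normal.
\end{theorem}

\begin{proof}
The conditions are necessary. For the converse we use induction on
$n$. We may thus assume that $n\ge5$ and that the restrictions of $B$
to $\q(2),\dots,\q(n-1)$ are normal.

Let $v$ be a highest weight vector of $B$, of weight $\kappa$. Given
$j<n$, choose $w$ with $w(j)=1$ and $w(j+1)=2$. Then $\eo S_wv=0$.
Also $\te_1S_wv=0$, since $w(\kappa+\alpha_j)$ is not a weight of the
$\gl(n)$-component of $v$. So $S_wv$ is a highest weight vector for
$\q(2)$, and $(\kappa_j,\kappa_{j+1})$ is strict. Hence $\kappa$ is a
strict partition, and we can form the normal crystal
$$B'=\bigsqcup_v B(\wt v),$$
where $v$ runs over the highest weight vectors of $B$. We shall prove
that $B'\simeq B$.

Call $\hgt(\hw_n(b))$ the \emph{level} of $b$. It is at least
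$\hgt(\wt b)$, with equality exactly when $b$ is $\gl(n)$-highest. Let
$B_{\ge h}$ and $B_{>h}$ be the sets of elements of level $\ge h$ and
$>h$, and similarly for $B'$. By Lemma~\ref{le:mono}, $\eo$ maps
$B'_{\ge h}$ into $B'_{\ge h}\sqcup\{0\}$. By descending induction on
$h$, we construct an isomorphism of $\gl(n)$-crystals
$\chi\colon B'_{\ge h}\to B_{\ge h}$ that commutes with $\eo$. For
large $h$ both sets are empty, and for small $h$ we obtain the theorem.

Suppose then that $\chi\colon B'_{>h}\to B_{>h}$ has been constructed.
Both $\chi$ and $\chi^{-1}$ commute with every $S_w$ and every $E_{ac}$.

\medskip\noindent
\emph{Step 1. The map $\chi$ extends to an isomorphism of
$\gl(n)$-crystals $B'_{\ge h}\to B_{\ge h}$ such that}
\begin{equation}\label{eq:top}
\chi(\eb{i}v')=\eb{i}\chi(v')\quad
\text{for all $i<n$ and all $\gl(n)$-highest }v'\in B'_{\ge h}.
\end{equation}

It suffices to match the $\gl(n)$-highest elements of level $h$ in
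$B'$ with those in $B$, preserving weights and so that \eqref{eq:top}
holds. The highest weight vectors are matched by the definition of
$B'$. Let $v'$ be any other $\gl(n)$-highest element of level $h$, and
fix $j$ with $\eb{j}v'\ne0$.

Let $A$ be a set of four letters containing $j$ and $j+1$. Choose a
permutation $w$ that maps $A$ increasingly onto $\{1,2,3,4\}$. Let $K'$
be the $\q(4)$-component of $S_wv'$, and put
$$Y=\{y\in K'\,;\ \hgt(w^{-1}\wt y)>h\}.$$
This set lies in $B'_{>h}$ and contains $S_w\eb{j}v'$. As
$w^{-1}\alpha_1$, $w^{-1}\alpha_2$, $w^{-1}\alpha_3$ are positive
roots, $Y\sqcup\{0\}$ is stable under $\te_i$ and $\eb{i}$ for $i\le3$.
By Lemma~\ref{le:ext}, $\chi|_Y$ extends to an isomorphism $\psi$
defined on $K'$. Put $v=S_w^{-1}\psi(S_wv')$. Then $\wt v=\wt v'$, and
\eqref{eq:conj} gives
$$E_{ac}v=\chi(E_{ac}v')\qquad\text{for all $a<c$ in $A$}.$$
In particular $\eb{j}v=\chi(\eb{j}v')\ne0$, so $v$ does not depend on
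$A$ or $w$. For each $i$ we may take $A\supset\{i,i+1,j,j+1\}$. Hence
$\eb{i}v=\chi(\eb{i}v')$ for all $i<n$.

Suppose that $v$ has level greater than $h$. Then $v=\chi(y)$ with
$y\in B'_{>h}$, and $\chi(\eb{j}y)=\eb{j}v=\chi(\eb{j}v')$. This forces
$y=v'$, which is absurd. So $v$ has level $h$ and is $\gl(n)$-highest.
The same construction applied to $\chi^{-1}$ gives an inverse to the
map $v'\mapsto v$. This completes Step~1.

\medskip
Call $y\in B'_{\ge h}$ \emph{good} if $\chi(\eo y)=\eo\chi(y)$. The
elements of $B'_{>h}$ are good, and it remains to treat those of level
$h$.

\medskip\noindent
\emph{Step 2. Let $u\in B'$ have level $h$, and put $\kappa=\hw_n(u)$.
Suppose that $(\wt u)_i=\kappa_i$ for all $i\le n-3$. Then
$\chi(\eb{n-2}u)=\eb{n-2}\chi(u)$.}

Let $w$ send $n-2,n-1,n$ to $1,2,3$, and send $i$ to $i+3$ for
$i\le n-3$. We have to show that $S_wu$ is good. In the
$\gl(n)$-component of $u$, consider the elements whose weight begins
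with $\kappa_1,\dots,\kappa_{n-3}$. They are the tableaux of shape
$\kappa$ whose $i$th row is filled with $i$ for each $i\le n-3$. Their
generating function in the last three variables is the Schur
polynomial of shape $(\kappa_{n-2},\kappa_{n-1},\kappa_n)$. Since the
character is symmetric, the elements whose weight ends with
$\kappa_1,\dots,\kappa_{n-3}$ form a single $\gl(3)$-component, with
highest weight $w\kappa$. Therefore $\hw_3(S_wu)=w\kappa$.

Let $K'$ be the $\q(3)$-component of $S_wu$, and put
$$Y=\{y\in K'\,;\ \hgt(w^{-1}\hw_3(y))\ge h\}.$$
Then $S_wu\in Y\subset B'_{\ge h}$. The set $Y$ is a union of
$\gl(3)$-components, and $Y\sqcup\{0\}$ is stable under $\eo$ by
Lemma~\ref{le:mono}. Let $z\in Y$ be $\gl(3)$-highest. Either $z$ has
level greater than $h$, or $S_w^{-1}z$ is $\gl(n)$-highest. In both
cases $\chi$ commutes with $\eb{1}$ and $\eb{2}$ at $z$; in the second
case this follows from \eqref{eq:conj} and \eqref{eq:top}. By
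Lemma~\ref{le:ext}, $\chi$ agrees on $Y$ with an isomorphism of
$\q(3)$-crystals. So every element of $Y$ is good.

\medskip\noindent
\emph{Step 3. Every element of $B'_{\ge h}$ is good.}

We use induction on the last coordinate $m$ of the weight. Let
$y\in B'_{\ge h}$ have last coordinate $m$. We first note that
\begin{equation}\label{eq:slide}
\te_{n-1}y\neq0\quad\Longrightarrow\quad y\text{ is good}.
\end{equation}
Indeed, $y_1=\te_{n-1}y$ is good by induction, and (Q1) gives
$$\chi(\eo y)=\tf_{n-1}\chi(\eo y_1)=\tf_{n-1}\eo\chi(y_1)=\eo\chi(y).$$

Now let $K'$ be a $\q(n-1)$-component on which the last coordinate is
$m$, and suppose that $Y=K'\cap B'_{\ge h}$ is nonempty. The set $Y$ is
a union of $\gl(n-1)$-components, and $Y\sqcup\{0\}$ is stable under
$\eo$. By Lemma~\ref{le:ext}, all its elements are good provided that
\begin{equation}\label{eq:goal}
\chi(\eb{j}u)=\eb{j}\chi(u)\quad
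\text{for $j\le n-2$ and all $\gl(n-1)$-highest }u\in Y.
\end{equation}
For this it is enough that $S_wu$ be good for one $w$ with $w(j)=1$ and
$w(j+1)=2$. By the hypothesis on $B'_{>h}$ and by \eqref{eq:top}, we
may assume that $u$ has level $h$ and that $\te_{n-1}u\neq0$.

Suppose that $j\le n-3$. We can choose $w$ fixing $n-1$ and $n$. Then
$S_w$ commutes with $\te_{n-1}$, and $S_wu$ is good by
\eqref{eq:slide}.

Suppose that $j=n-2$. Put $\kappa=\hw_n(u)$, and let $\eta$ consist of
the first $n-1$ coordinates of $\wt u$. As a tableau of shape $\kappa$,
the element $u$ has $\eta_i$ letters $i$ in row $i$, and letters $n$
outside $\eta$. If $\eta_i=\kappa_i$ for all $i\le n-3$, then Step~2
gives \eqref{eq:goal}. Otherwise a letter $n$ occurs in the first $n-3$
rows. Let $w$ fix $n$, send $n-2,n-1,n-3$ to $1,2,n-1$, and send $i$ to
$i+2$ for $i\le n-4$. The tableau $S_wu$ has its letters $n$ in the
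same boxes as $u$. Its letters $1,\dots,n-2$ fill a shape that is
contained in $\eta$ and dominates
$(\eta_1,\dots,\eta_{n-4},\eta_{n-2},\eta_{n-1})$. This shape contains
the first $n-4$ rows of $\eta$, so no letter $n-1$ occurs in those
rows. In a tableau, a letter $n$ can only be paired with a letter $n-1$
in a row strictly above it. Hence $S_wu$ has an unpaired $n$, and it is
good by \eqref{eq:slide}.

This proves \eqref{eq:goal}, and with it the theorem.
\end{proof}

The rank in Theorem~\ref{th:rank} cannot be lowered.

\begin{prop}\label{pr:three}
There is an abstract $\q(4)$-crystal that satisfies {\rm(Q1)} and has
normal restriction to $\q(3)$, but is not normal.
\end{prop}

\begin{proof}
Let $K$ be the $\q(4)$-component of the word $121342$. The
$\gl(4)$-component of this word has highest weight $(2,2,1,1)$ and is
$$C=\{121342,\ 121343,\ 122343,\ 121344,\ 122344,\ 132344\}.$$
The odd arrows $121343\to122343$ and $121344\to122344$ lie inside $C$.
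Exactly two odd arrows join $C$ to its complement, namely
$$a\colon\ 121341\longrightarrow121342,\qquad
a'\colon\ 131344\longrightarrow132344.$$
Their sources have weights $(3,1,1,1)$ and $(2,0,2,2)$. So they lie in
$\gl(4)$-components whose highest weights strictly dominate
$(2,2,1,1)$. By Theorem~\ref{th:known}, both sources can be raised to
the highest weight vector of $K$ by the operators $\te_i$ and $\eb{i}$.
By Lemma~\ref{le:mono}, the corresponding paths in the graph avoid $C$.
Hence $K$ remains connected when $a$ is deleted.

Let $\widetilde K=K\times\Z/2\Z$. Let all operators act on the first
factor, except that the lifts of $a$ go from $(121341,s)$ to
$(121342,s+1)$. This is a connected abstract $\q(4)$-crystal. It has
two elements of maximal weight, so it is not normal. It satisfies
(Q1), because $\te_3$ and $\tf_3$ annihilate both ends of $a$.

Finally, in the restriction of $K$ to $\q(3)$, the arrow $a$ is the
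only arrow joining $\{121342,121343,122343\}$ to its complement. Adding
$1$ to $s$ on this set removes the twist. So the restriction of
$\widetilde K$ to $\q(3)$ consists of two copies of that of $K$, and it
is normal.
\end{proof}

\section{Local characterization}

In this section $k=\min(n,4)$. Weights are truncated to their first $k$
coordinates, $w_0$ is the permutation that reverses them, and
$\omega_i=\epsilon_1+\dots+\epsilon_i$. We write $\varepsilon_i$ and
$\varphi_i$ for the usual string lengths. Statements involving a colour
$i\ge n$ are to be omitted.

\begin{definition}
Let $B$ be an abstract $\q(n)$-crystal. The \emph{depth} $d(b)$ is the
length of any directed path from $b$ to the lowest weight element of
its $\gl(k)$-component. The \emph{rim} of $B$ is the graph formed by
the elements of depth at most $6$ and all arrows of colours
$\overline1,1,\dots,k-1$ between them. Its vertices are labelled by
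their weights. For a strict partition $\la\in\Z^k$, we denote by
$R(\la)$ the rim of the $\q(k)$-crystal $B(\la)$.
\end{definition}

Besides (Q1), we consider the following axioms.
\begin{enumerate}
\item[(Q2)] $\fo^{\,2}=0$.
\item[(Q3)] Suppose that $\fo b\ne0$.
\begin{enumerate}[(i)]
\item If $\varphi_1(b)\ge2$, then $\fo\te_1b=\te_1\fo b$.
\item If $\varphi_2(\fo b)\ge1$, then $\fo\te_2b=\te_2\fo b$.
\end{enumerate}
\item[(Q4)] Each connected component of the rim is isomorphic to some
$R(\la)$, by a map preserving colours, directions and weights.
\end{enumerate}
The first three are relations of the kind found in \cite{AO,GHPS}.
Proposition~\ref{pr:local} will show that the fourth is local as well.

\begin{lemma}\label{le:push}
A normal $\q(k)$-crystal satisfies {\rm(Q2)} and {\rm(Q3)}. Moreover,
let $\fo b\neq0$ in such a crystal.
\begin{enumerate}[{\rm(a)}]
\item Suppose that $i=1$ and $\varphi_1(b)\ge3$, or that $i\ge2$ and
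$\varphi_i(b)\ge1$. Put $c=\tf_ib$. Then $\fo c=\tf_i\fo b\neq0$. If
$i=1$ then $\varphi_1(c)\ge2$, and if $i=2$ then
$\varphi_2(\fo c)\ge1$.
\item If there is no such $i$, then $b$ and $\fo b$ lie in the rim.
\end{enumerate}
\end{lemma}

\begin{proof}
We work with words, for which (Q2) and the case $i=3$ of (a) are clear.

On deleting the letters greater than $2$, the words $b$ and $\fo b$
become $u1$ and $u2$. With $p=\varphi_1(u)$ we have
$$\varphi_1(b)=p+1,\qquad\varphi_1(\fo b)=\max(p-1,0).$$
If $p\ge1$, the last letter of $u2$ is paired, so $\te_1$ acts on both
words as it acts on $u$. If $p\ge2$, the same holds for $\tf_1$. This
gives (Q3)(i) and the case $i=1$ of (a).

On deleting instead the letters greater than $3$, the two words become
$u'\,1\,3^r$ and $u'\,2\,3^r$ for some $r\ge0$. With
$p'=\varphi_2(u')$ we have
$$\varphi_2(b)=\max(p'-r,0),\qquad\varphi_2(\fo b)=\max(p'+1-r,0).$$
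If $p'\ge r$, the last $r$ letters are paired in both words, so $\te_2$
acts on both as it acts on $u'$. If $p'>r$, the same holds for $\tf_2$.
This gives (Q3)(ii) and the case $i=2$ of (a).

For (b) we use the following bound, in which $\nu$ is dominant:
\begin{equation}\label{eq:depth}
\varphi_i(x)\le\langle h_i,\nu\rangle\ \text{ for all }i<k
\quad\Longrightarrow\quad d(x)\le\hgt(\nu-w_0\nu).
\end{equation}
To prove it, let $\kappa=\hw_k(x)$, and let $z$ be the lowest weight
element of the connected $\gl(k)$-crystal $Z$ of lowest weight $-\nu$.
Then $x\otimes z$ is a lowest weight element. Its weight is therefore
$w_0\kappa+\gamma$ for some weight $\gamma$ of $Z$. Hence
$d(x)=\hgt(\nu+\gamma)\le\hgt(\nu-w_0\nu)$.

In the situation of (b), we may apply \eqref{eq:depth} to $b$ with
$\nu=2\omega_1$. The formulas above show that it also applies to
$\fo b$ with $\nu=\omega_2$. As $k\le4$, we obtain $d(b)\le6$ and
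$d(\fo b)\le4$.
\end{proof}

\begin{prop}\label{pr:local}
Let $\la\in\Z^k$ be a strict partition.
\begin{enumerate}[{\rm(a)}]
\item The graph $R(\la)$ is connected, of diameter at most $831$.
\item Let $\bar\la$ be the strict partition with $\bar\la_k=0$ and
$\bar\la_i-\bar\la_{i+1}=\min(\la_i-\la_{i+1},19)$ for $i<k$. Then
$R(\la)$ is obtained from $R(\bar\la)$ by adding $w_0(\la-\bar\la)$ to
all weights.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\ell$ be the number of nonzero parts of $\la$. By
\cite[III, (2.2)]{Mac} with $t=-1$,
$$P_\la=\sum_{w\in\mathfrak S_k}w\left(x^\la\,
\frac{\prod_{i\le\ell,\ i<j\le k}(1+x_j/x_i)}
{\prod_{i<j\le k}(1-x_j/x_i)}\right).$$
Expanding the numerator gives at most $2^6=64$ terms, each equal to $0$
or to $\pm s_\kappa$. Here, with $\rho=(k-1,\dots,0)$, the vector
$\kappa+\rho$ is the decreasing rearrangement of a vector that differs
from $\la+\rho$ by at most $3$ in each coordinate. So $B(\la)$ has at
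most $64$ $\gl(k)$-components, and their highest weights $\kappa$
satisfy
\begin{equation}\label{eq:close}
|\kappa_i-\la_i|\le3\qquad(1\le i\le k).
\end{equation}

(a) The part of the rim inside one $\gl(k)$-component is connected, of
diameter at most $12$. By Lemma~\ref{le:push} and induction on depth,
two $\gl(k)$-components joined by an odd arrow are also joined by an
odd arrow of the rim. Since $B(\la)$ is connected, so is $R(\la)$, and
its diameter is at most $64\cdot12+63=831$.

(b) Suppose that $i<k$ and $\la_i-\la_{i+1}\ge19$, or that $i=k$ and
$\ell\ge k-1$. It suffices to show that $R(\la+\omega_i)$ is obtained
from $R(\la)$ by adding $w_0\omega_i$ to all weights.

Realize $B(\la)$ as a set of words, let $c$ be the word
$(k-i+1)(k-i+2)\cdots k$, and consider the map $b\mapsto cb$. The word
$c$ has weight $w_0\omega_i$, with $\varphi_j(c)=0$ and
$\varepsilon_j(c)=\delta_{j,k-i}$. So the map commutes with every
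$\tf_j$, and it preserves depth. It also commutes with $\te_j$ at $b$,
unless $j=k-i$ and $\varepsilon_j(b)=0$. This exception does not occur
on the rim, where \eqref{eq:close} gives
$$\varepsilon_{k-i}(b)\ge-\langle h_{k-i},\wt b\rangle
\ge19-6-2\cdot6>0.$$
If $i\le k-2$, then $c$ contains neither $1$ nor $2$. If $i\ge k-1$,
then $\ell\ge k-1$, so every word of $B(\la)$ contains $1$ or $2$. In
both cases the map commutes with $\eo$ and $\fo$.

It follows that the image of $R(\la)$ is a whole connected component of
the rim of a crystal of words. By (a), this component is $R(\mu)$ for
some $\mu$. Its vertices of depth $0$ have the weights
$w_0(\kappa+\omega_i)$, where $\kappa$ runs over the highest weights of
the $\gl(k)$-components of $B(\la)$. Hence $\mu=\la+\omega_i$.
\end{proof}

Thus (Q4) refers to at most $1+19+19^2+19^3=7240$ model graphs
$R(\bar\la)$, each of which can be written down from
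Example~\ref{ex:words}. A component of the rim satisfies (Q4) exactly
when it has a vertex $v$ of depth $0$ with the following two
properties.
\begin{enumerate}[(i)]
\item The vector $\la=w_0\wt v$ is a strict partition.
\item Some isomorphism of coloured directed graphs from $R(\bar\la)$
onto the component sends the vertex of weight $w_0\bar\la$ to $v$.
\end{enumerate}
Since $\la_i-\la_{i+1}=\varepsilon_{k-i}(v)$, the partition $\bar\la$
is visible within distance $19$ of $v$. The weight of $v$ is needed
only to decide which of its coordinates vanish. All four axioms can
therefore be tested in balls of radius $900$, whatever the values of
$n$ and $\la$.

We can now state the main result.

\begin{theorem}\label{th:main}
Let $n\ge2$. An abstract $\q(n)$-crystal $B$ is normal if and only if
it satisfies {\rm(Q1)--(Q4)}. In that case its character is
$$\sum_vP_{\wt v}(x_1,\dots,x_n),$$
where $v$ runs over the highest weight vectors of $B$.
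\end{theorem}

\begin{proof}
The axioms are necessary by Example~\ref{ex:words},
Lemma~\ref{le:push} and Proposition~\ref{pr:local}(a). The character
formula follows from Theorem~\ref{th:known}.

Conversely, suppose that $B$ satisfies the axioms. Its restriction to
$\q(k)$ satisfies them too, so by Theorem~\ref{th:rank} we may assume
that $n=k$. Let $K$ be a connected component of $B$. It contains a
component of the rim, which (Q4) identifies with some $R(\la)$. The
vertices of depth $0$ are those with no outgoing even arrow in the rim.
So the identification matches lowest weight elements of equal weights,
and it extends to an isomorphism $\chi$ of $\gl(k)$-crystals from
$B(\la)$ onto a union of $\gl(k)$-components of $K$.

We claim that $\fo\chi(b)=\chi(\fo b)$ whenever $\fo b\ne0$, and we
argue by induction on $d(b)$. In case (b) of Lemma~\ref{le:push} the
arrow belongs to $R(\la)$, and the claim holds. In case (a), put
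$c=\tf_ib$. By induction, $\fo\chi(c)=\chi(\fo c)\neq0$. Since $\chi$
preserves $\varphi_1$ and $\varphi_2$, we may apply (Q3) at $\chi(c)$
if $i\le2$, and (Q1) if $i=3$. This gives
$$\fo\chi(b)=\fo\te_i\chi(c)=\te_i\fo\chi(c)
=\chi(\te_i\tf_i\fo b)=\chi(\fo b),$$
as claimed.

It remains to see that no other odd arrow meets the image of $\chi$.
If the first two coordinates of $\wt b$ vanish, then no odd arrow meets
$\chi(b)$, because all weights of $B$ are nonnegative. Otherwise $b$
lies on an odd arrow of $B(\la)$, and $\chi(b)$ lies on its image. By
(Q2), no vertex of $B$ lies on two odd arrows. So the image of $\chi$
is closed under all the operators, and $\chi$ is an isomorphism from
$B(\la)$ onto $K$.
\end{proof}

\end{document}
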